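\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,booktabs}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\D}{\mathbb D}
\newcommand{\U}{\mathbb U}
\newcommand{\V}{\mathbb V}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\dra}{\textnormal{\textsf{DRA}}}
\newcommand{\real}{\textnormal{\textsc{Real}}}
\newcommand{\exptime}{\textnormal{\textsc{ExpTime}}}
\newcommand{\op}[1]{\mathsf{#1}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Aut}{Aut}

\title[A Dichotomy for the Synthesis of Data Word Transducers]{Synthesis of Data Word Transducers from Deterministic Specifications: A Dichotomy}
\author{Claude}
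\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Exibard, Filiot and Reynier showed that register transducers can be synthesised from deterministic register automata with equality tests, with no given bound on the registers of the transducer. Their theorem assumes that every output is the content of a register of the specification. We remove this assumption, and determine all oligomorphic data domains over which it can be removed.

Over such a domain, synthesis from deterministic specifications is decidable if and only if the domain is monadically stable. This is also exactly when the number of registers of an implementation can be bounded in terms of that of the specification. Over equality, the problem is \textsc{ExpTime}-complete, and the optimal bound for specifications with $r$ registers is $r+1$. Over each monadically stable oligomorphic domain, the complexity and the bound are elementary, but no tower of exponentials of fixed height serves all these domains.
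\end{abstract}

\maketitle

\section*{Introduction}

A reactive system answers each input of its environment with an output, forever. \emph{Reactive synthesis} is the task of building such a system from a description of its correct executions. For finite alphabets and $\omega$-regular descriptions, it was solved by B\"uchi and Landweber~\cite{BL69}.

Identifiers and timestamps range over infinite sets, and executions that carry them are \emph{data words}. They can be specified by \emph{register automata}~\cite{KF94} and produced by \emph{register transducers}. Such a transducer cannot invent data: it outputs values that it has chosen to store. Think of a dispatcher which must name a server other than the two that failed most recently. A deterministic specification stores these two servers and checks that the output is neither. The implementation has to remember a third one, about which the specification knows nothing.

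In \emph{unbounded synthesis}, the number of registers of the transducer is not given. Exibard, Filiot and Reynier~\cite{EFR21} studied this problem for equality tests, and proved it undecidable for nondeterministic and for universal specifications. They proved it \textsc{ExpTime}-complete for deterministic register automata (\dra) with \emph{input-driven outputs}, in which each output must equal a register of the specification. Under this restriction the specification tells the transducer what to store, so the dispatcher is excluded.

\subsubsection*{Contributions}
We consider arbitrary \dra{} specifications with first-order tests over an arbitrary \emph{oligomorphic} data domain. This is the usual general setting for register automata. It includes equality, $(\Q,<)$, nested equivalence relations, tuples of identifiers and the random graph. Our main result (Theorem~\ref{thm:main}) is that unbounded synthesis is decidable exactly when the domain is \emph{monadically stable}. Concretely, these are the domains definable in a finitely coloured hierarchy of bounded depth, such as threads within processes within machines.

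For undecidability, we introduce a configuration called a \emph{ruler}, along which the memory of the transducer behaves as a lossy counter. We find an infinite ruler in every oligomorphic domain that is not monadically stable. No order is needed: pairs of identifiers, compared componentwise for equality, already give undecidability.

For decidability, we give a policy for forgetting data that depends only on the number of registers of the specification. It shows that a bounded number of registers is as good as a record of all past inputs. Over equality we obtain the exact bound, and for deeper hierarchies we show that towers of exponentials are unavoidable. Table~\ref{tbl} gives an overview.

\begin{table}[ht]
\centering\small
\begin{tabular}{lccc}
 & Equality & Monadically stable & Not monadically stable\\
\toprule
Realisability & \textsc{ExpTime}-complete & Elementary & Undecidable\\
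Registers needed & $r+1$ (optimal) & Elementary in $r$ & No bound in $r$\\
 & (Thm.~\ref{thm:eq}) & (Thms.~\ref{thm:dec} and~\ref{thm:lower}) & (Thm.~\ref{thm:main})\\
\bottomrule
\end{tabular}
\medskip
\caption{Unbounded synthesis over an oligomorphic domain, from arbitrary \dra{} with $r$ registers.}\label{tbl}
\end{table}

\subsubsection*{Related Work}
The closest work after~\cite{EFR21} is by Exibard, Filiot and Khalimov~\cite{EFK21}, who extend the input-driven result to $(\Q,<)$ and $(\N,<)$. A long version of their paper also shows that the restriction cannot be dropped over ordered data, by a reduction that keeps two counters as natural numbers in registers. Our reduction requires neither discreteness nor order.

If the system may output arbitrary values, games on \dra{} over oligomorphic domains reduce to finite games by taking orbits; see~\cite{KL19,Exi21}. Our treatment of equality is a small refinement of this standard quotient. For other domains, the difficulty lies in the unbounded set of values seen so far. Fixing the number of registers of the transducer avoids it, and gives decidability even for universal specifications~\cite{KMB18,EFR21,EFK22}. Undecidability results for nondeterministic automata with one register appear in~\cite{LLPP26}.

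We borrow the budget technique for lossy counters from Mayr~\cite{May03}, its combination with weak computation from Schnoebelen~\cite{Sch10}, and nested counters from Stockmeyer~\cite{Sto74}. We use three structural theorems of model theory, stated as Theorems~\ref{thm:lachlan}, \ref{thm:simon} and~\ref{thm:bs}. Classifying data domains by decidability follows the spirit of Lasota's conjecture on Petri nets with data~\cite{Las16}. The alternative between rulers and hierarchies resembles that between long paths and bounded shrubdepth in graphs~\cite{OPS}.

\section{Data Domains and Register Automata}

\subsection{Data Domains}
A \emph{data domain} $\D$ is a countably infinite set $D$ with finitely many relations and a distinguished value $d_0$. Formulas are first-order formulas over these relations and equality. They have no parameters unless we say so. To mention $d_0$ in formulas, one can add the unary relation $\{d_0\}$.

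The domain is \emph{oligomorphic} if the group $\Aut(\D)$ of permutations preserving its relations has finitely many orbits on each $D^n$. By the Ryll-Nardzewski theorem~\cite{TZ12}, each orbit is then defined by a formula, and $(\D,d_0)$ is the only countable model of its theory up to isomorphism.

\subsection{Monadic Stability}
A formula $\varphi(\bar x,\bar y)$ has the \emph{order property} if some elementary extension contains tuples $\bar a_i,\bar b_i$ ($i\in\N$) such that $\varphi(\bar a_i,\bar b_j)$ holds exactly when $i<j$. A structure is \emph{stable} if no formula has the order property. It is \emph{monadically stable} if all its expansions by unary relations are stable.

The \emph{nested} structures are generated from the one-element structure by two operations:
\begin{itemize}
\item the disjoint union $\U\sqcup\V$, which keeps the relations of both parts and adds a unary relation for $\U$;
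\item the structure $\N\times\V$ of countably many disjoint copies of $\V$, with a new equivalence relation ``in the same copy''.
\end{itemize}
By induction, the orbit of a tuple in a nested structure is determined by the unary and binary atomic formulas that it satisfies. For a fixed nested structure, the orbits of $n$-tuples can thus be listed in time $2^{O(n^2)}$, and a formula can be evaluated on an orbit in exponential time. A \emph{reduct} of $\U$ is a structure on the same set whose relations are definable in $\U$.

\begin{thm}[{Lachlan~\cite{Lac92}, Bodor~\cite[Theorem 1.2]{Bod24}}]\label{thm:lachlan}
An oligomorphic structure is monadically stable if and only if it is isomorphic to a reduct of a nested structure.
\end{thm}

Bodor's formulation interleaves reducts with the two operations. They can be postponed to the end, since either operation, applied to reducts, yields a reduct of its original result.

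\subsection{Register Automata}
A \emph{test} over a finite set $R$ of registers is a formula with free variables in $R\cup\{x\}$, where $x$ stands for the current value. Over equality, $(\Q,<)$, or any other homogeneous domain, every test is equivalent to a quantifier-free one.

A \emph{specification} \dra{} $A$ has finitely many states, each with a priority, and a finite set $R$ of registers. It alternates between input states and output states, and starts in an input state with the valuation $\tau_0$ that maps every register to $d_0$. It reads letters $(\sigma,d)$, where $\sigma$ is a label from a finite alphabet and $d\in D$. A transition checks the label and a test, stores $d$ in some registers, and changes state. Exactly one transition applies in each configuration and on each letter; missing transitions can be sent to a rejecting sink.

The language $L(A)$ consists of the infinite words on which the largest priority seen infinitely often is even. We call $A$ \emph{weak} if priorities are constant on its strongly connected components.

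\section{Synthesis of Register Transducers}

\subsection{The Realisability Problem}
A \emph{register transducer} has finitely many states and finitely many registers, which initially hold $d_0$. On an input $(\sigma,d)$, the label and tests select a unique transition. This transition stores $d$ in some registers, then outputs a label and the content of a register, and changes state. The transducer \emph{realises} $L(A)$ if, for every input word, the interleaving of inputs and outputs belongs to $L(A)$.

The problem $\real(\D)$ asks, given a \dra{} $A$ over $\D$, whether some register transducer realises $L(A)$. Over equality, this is the problem $\real(\dra,\mathsf{RT})$ of~\cite{EFR21}.

\begin{thm}[Dichotomy]\label{thm:main}
For an oligomorphic data domain $\D$, the following are equivalent:
\begin{enumerate}
\item $\real(\D)$ is decidable.
\item There is a function $f$ such that every realisable \dra{} with $r$ registers is realised by a transducer with $f(r)$ registers.
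\item $\D$ is monadically stable.
\end{enumerate}
If they hold, $f$ and the running time can be taken elementary. Otherwise, $\real(\D)$ is undecidable already for weak \dra{} with a fixed number of registers.
\end{thm}

\subsection{Games with a Set of Available Values}
We associate with $A$ a parity game $G(A)$ between Adam, who chooses inputs, and Eve, who chooses outputs. A position $(q,\tau,S)$ consists of a configuration of $A$ and a finite set $S$ with $\im\tau\subseteq S\subseteq D$. Its priority is that of $q$. The initial position is $(q_0,\tau_0,\{d_0\})$. In an input state, Adam plays any letter $(\sigma,d)$, and $d$ is added to $S$. In an output state, Eve plays a letter $(\sigma,d)$ with $d\in S$. In both cases $A$ reads the letter.

The game $G_m(A)$, for $m\geq1$, has one more rule. Before each output, Eve must replace $S$ by a subset of size at most $m$ that contains $\im\tau$. She loses if she cannot move.

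Let $\Gamma\leq\Aut(\D)$ have finitely many orbits on each $D^n$. Its elements map moves to moves and preserve priorities, so lying in the same orbit is a bisimulation. Hence $G_m(A)$ has the same winner as the finite parity game $G_m(A)/\Gamma$.

\begin{lem}\label{lem:games}
Let $A$ be a \dra{} with $r$ registers.
\begin{enumerate}
\item If a transducer with $K$ registers realises $L(A)$, then Eve wins $G(A)$ and $G_{K+r}(A)$.
\item If $\D$ is oligomorphic and Eve wins $G_m(A)$, then a transducer with $m$ registers realises $L(A)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Eve runs the transducer. In $G_{K+r}(A)$, she keeps the values held by the transducer or by $A$.

(2) Fix a positional winning strategy in $G_m(A)/\Aut(\D)$. The transducer stores $S$ in its registers without repetition. Its state records $q$, the registers in use, and the register holding each value of $\tau$.

On an input, it tests the orbit of the tuple formed by its used registers and the input value. Together with the state and the label, this determines the orbit of Eve's position. For one representative tuple, choose a move to the orbit prescribed by the strategy. This move is described by a label and by coordinates of the tuple, so it applies to the whole orbit. The retained set has at most $m$ elements, so a register is free whenever a new input value must be kept. Every execution projects to a play that follows the strategy, and is therefore accepted.
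\end{proof}

\section{Undecidability Results: A Generic Approach}

\subsection{Rulers}
Let $\rho(\bar x,\bar y)$ be a formula with $|\bar x|=|\bar y|=n$. A \emph{$\rho$-walk over $X$} of length $\ell$ is a sequence $\bar b_0,\dots,\bar b_\ell$ in $X^n$ such that $\rho(\bar b_j,\bar b_{j+1})$ holds for all $j<\ell$.

\begin{defi}
A \emph{ruler} for $\rho$ is a sequence $\bar a_0,\bar a_1,\dots$ in $D^n$ with the following properties, where $X$ consists of $d_0$ and all entries of the $\bar a_i$:
\begin{enumerate}
\item $\rho(\bar a_{i+1},\bar a_i)$ holds for all consecutive members;
\item every $\rho$-walk over $X$ that starts at $\bar a_i$ has length at most $i$.
\end{enumerate}
A ruler is either infinite or ends at some $\bar a_N$, in which case its \emph{length} is $N$.
\end{defi}

The second condition ranges over all of $X^n$ because a transducer may combine entries of different tuples.

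\begin{exa}\label{exa:rulers}
In $(\Q,<)$, $(\mathbb Z,<)$ and $(\N,<)$, the values $a_i=d_0+i$ form an infinite ruler for $y<x$.

Now take $\N^2$ with $d_0=(0,0)$ and the relations $E_1,E_2$ expressing equality of the first and of the second component. Put $\bar a_i=((i,i),(i+1,i))$, and let $\rho(x,x',y,y')$ be
\[
E_1(x,y')\wedge x\neq y'\wedge E_2(y',y)\wedge y'\neq y .
\]
Over $X$, the only successor of $\bar a_{i+1}$ is $\bar a_i$, and $\bar a_0$ has none. This is again an infinite ruler.
\end{exa}

\subsection{From Reset Machines to Specifications}
A \emph{reset machine} is a finite graph with an initial state, whose edges carry instructions $\op{inc}(c)$, $\op{dec}(c)$ or $\op{reset}(c)$. The counters $c$ range over $\N$ and start at $0$, and $\op{dec}(c)$ is blocked when $c=0$. The machine comes with a set $F$ of states that is closed under successors. A run is \emph{successful} if it is infinite and enters $F$. The next lemma is a version of the budget construction of~\cite{May03}.

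\begin{lem}\label{lem:budget}
From a deterministic two-counter machine $\cM$ one can build, in polynomial time, a reset machine $\cN_\cM$ with counters $x_1,x_2,b,u$ that behaves as follows when started with $b=B$ and the other counters at $0$. No counter ever exceeds $B$. If $\cM$ halts within $B$ steps, there is an infinite run. If $\cM$ does not halt, there is none.
\end{lem}

\begin{proof}
Assume that the first instruction of $\cM$ is not the halting one. Write $c\to c'$ for $\op{dec}(c);\op{inc}(c')$. An increment of $x_i$ becomes $b\to x_i$. A conditional decrement becomes $b\to u$, followed by a choice between $x_i\to u$ for the nonzero branch and $\op{reset}(x_i)$ for the zero branch. At the halting instruction, a refund phase performs any number of transfers from $x_1,x_2,u$ to $b$, resets $x_1$ and $x_2$, and restarts the simulation. All states are in $F$.

Transfers preserve the sum of the counters, and resets do not increase it. If $\cM$ halts within $B$ steps, a faithful simulation followed by a full refund can be repeated forever.

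Conversely, consider an infinite run. Only finitely many resets apply to a nonzero counter. Each simulation phase ends, since it decreases $b$, and each refund phase ends, since it decreases $x_1+x_2+u$. So some complete simulation phase resets only zero counters. It is a halting computation of $\cM$.
\end{proof}

We now represent a counter by the length of a walk that Eve is able to output.

\begin{lem}\label{lem:encode}
From a reset machine $\cN$ with $p$ counters and a formula $\rho$ on $n$-tuples, one can build a weak \dra{} $A$ with $(p+2)n$ registers, in polynomial time for fixed $p$, such that:
\begin{enumerate}
\item If $\cN$ has a successful run with bounded counters, then $L(A)$ is realisable.
\item Suppose that $\rho$ has an infinite ruler, or a ruler whose length bounds all reachable counter values of $\cN$. If $L(A)$ is realisable, then $\cN$ has a successful run.
\end{enumerate}
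\end{lem}

\begin{proof}
The registers form $p+2$ blocks of size $n$: one for each counter, one called $\mathit{new}$, and a buffer. The state records which block has which role, so a tuple is moved by exchanging roles. Transmitting a tuple takes $n$ rounds. Eve announces her choices through output labels, and an illegal announcement leads to a rejecting sink. Values not mentioned below are ignored. There are three routines on a block $c$:
\begin{itemize}
\item $\op{start}(c)$: Adam inputs any tuple, which is stored in $c$.
\item $\op{push}(c)$: Adam inputs a tuple $\bar b$. If $\rho(\bar b,c)$ fails, $A$ enters an accepting sink. Otherwise $c:=\bar b$.
\item $\op{pop}(c)$: Eve outputs a tuple $\bar b$. If $\rho(c,\bar b)$ fails, $A$ enters the rejecting sink. Otherwise $c:=\bar b$.
\end{itemize}
First, $A$ runs $\op{start}(c)$ for each counter. Then Eve repeatedly selects an edge leaving the current state of $\cN$. It is executed as follows, where Eve decides when to leave the loop:
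\begin{align*}
\op{reset}(c)&:\quad \op{start}(c)\\
\op{dec}(c)&:\quad \op{pop}(c)\\
\op{inc}(c)&:\quad \op{start}(\mathit{new});\ \op{push}(\mathit{new});\ \bigl(\op{pop}(c);\op{push}(\mathit{new})\bigr)^*;\ c:=\mathit{new}.
\end{align*}
The accepting sink has priority $2$ and the rejecting sink has priority $1$. Elsewhere, the priority is $2$ if the current state of $\cN$ is in $F$, and $1$ otherwise. As $F$ is closed under successors, $A$ is weak.

(1) A successful run with bounded counters can be chosen ultimately periodic, and the transducer follows such a run. For a counter $c$ of value $v$, it stores a $\rho$-walk of length $v$ starting at the content of block $c$. For a reset, it records the tuple received. For a decrement, it outputs the next tuple of the walk. For an increment, it takes the loop $v$ times, outputs its walk, and records the $v+2$ tuples received. In reverse order they form a walk of length $v+1$, unless $A$ has entered the accepting sink. This needs finitely many states and registers, and every execution is accepted.

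(2) Run a transducer realising $L(A)$ against the following inputs. Adam plays $\bar a_0$ in each $\op{start}$, plays $\bar a_j$ in the $j$th $\op{push}$ after it, and plays $d_0$ in all other rounds. All values of the execution then lie in the set $X$ of the ruler. The execution never enters the rejecting sink. We show by induction that the edges executed so far form a run of $\cN$, and that
\[
\text{if counter $c$ has value $v$, every $\rho$-walk over $X$ from block $c$ has length at most $v$.}
\]
This holds after $\op{start}(c)$, by the property of $\bar a_0$. For a decrement, the $\op{pop}$ succeeds. Hence $v\geq1$, and walks from the new content have length at most $v-1$. For an increment, the successive $\op{pop}$s form a walk, so the loop is taken at most $v$ times. Adam therefore only needs tuples $\bar a_j$ with $j\leq v+1$, and these exist by assumption. Every $\op{push}$ succeeds, and $c$ ends up holding one of these tuples, as required.

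So the accepting sink is never entered either, and each edge takes finitely many rounds. The run of $\cN$ is thus infinite. It enters $F$ because the execution is accepted.
\end{proof}

\begin{thm}\label{thm:undec}
If $\D$ has an infinite ruler of $n$-tuples, then $\real(\D)$ is undecidable for weak \dra{} with $6n$ registers. If $\D$ is moreover oligomorphic, no fixed number of registers suffices to realise all realisable such \dra.
\end{thm}

\begin{proof}
Add to $\cN_\cM$ a new initial state outside $F$, with a loop $\op{inc}(b)$ and an edge $\op{reset}(u)$ to the old initial state. By Lemmas~\ref{lem:budget} and~\ref{lem:encode}, the resulting \dra{} $A_\cM$ is realisable if and only if $\cM$ halts.

Suppose that $K$ registers always suffice, and put $m=K+6n$. By Lemma~\ref{lem:games}, $\cM$ halts if and only if Eve wins $G_m(A_\cM)/\Aut(\D)$. The tests of all the $A_\cM$ come from one finite set. The effect of these tests and of the assignments on the orbits of pairs $(\tau,S)$ with $|S|\leq m+1$ is a finite table, independent of $\cM$. So the quotient game is computable from $\cM$, a contradiction.
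\end{proof}

The first statement applies to all domains of Example~\ref{exa:rulers}, oligomorphic or not.

In the rest of this section, $\D$ is oligomorphic and we work in a large saturated elementary extension of it. A \emph{long acyclic graph} is a formula $\rho(\bar x,\bar y)$ with parameters, together with a set $Y$, such that there are $\rho$-walks over $Y$ of every finite length, and none of them repeats a tuple. The set $Y$ need not be definable.

\begin{lem}\label{lem:acyclic}
If there is a long acyclic graph, then $\D$ has an infinite ruler.
\end{lem}

\begin{proof}
Let $\bar p$ list the parameters and $d_0$, and write the formula as $\rho(\bar x,\bar y;\bar p)$. Define the parameter-free formula
\[
\rho'(\bar x\bar u,\bar y\bar v):=\rho(\bar x,\bar y;\bar u)\wedge\bar v=\bar u\wedge\bigwedge_{j}\ \bigwedge_{l:\,p_l\notin Y}y_j\neq u_l .
\]
Given $N$, choose a finite $Y_N\subseteq Y$ that carries a walk of length $N$ and contains all $p_l\in Y$. There is a longest $\rho$-walk over $Y_N$. Let $\bar b_N,\dots,\bar b_0$ be its last $N+1$ tuples. By maximality, every $\rho$-walk over $Y_N$ from $\bar b_i$ has length at most $i$.

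Put $\bar a_i=\bar b_i\bar p$. A $\rho'$-walk from $\bar a_i$ over the entries of these tuples keeps $\bar p$ unchanged, and projects to a $\rho$-walk over $Y_N$. So $\bar a_0,\dots,\bar a_N$ is a ruler for $\rho'$ in the extension.

Being a ruler of length $N$ for $\rho'$ is a first-order property of $\bar a_0,\dots,\bar a_N,d_0$, and it passes to prefixes. An infinite sequence is a ruler when all its prefixes are. By compactness, some countable model of the theory of $(\D,d_0)$ has an infinite ruler. This model is isomorphic to $(\D,d_0)$.
\end{proof}

\subsection{The case of unstable domains}

\begin{thm}[Simon~\cite{Sim21}]\label{thm:simon}
In an unstable theory, some formula $\varphi(x,y)$ with parameters, where $x$ and $y$ are single variables, has the order property.
\end{thm}

\begin{prop}\label{prop:unstable}
If $\D$ is unstable, there is a long acyclic graph.
\end{prop}

\begin{proof}
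Take $\varphi$ from Theorem~\ref{thm:simon}. By Ramsey's theorem and compactness, there is a sequence $(a_i,b_i)_{i\in\Q}$, indiscernible over the parameters, with $\varphi(a_i,b_j)$ exactly when $i<j$. If $\varphi(b_0,b_1)$ and $\varphi(b_1,b_0)$ have different truth values, then $\varphi(x,y)\wedge\neg\varphi(y,x)$ is a strict linear order on $Y=\{b_i\mid i\in\Q\}$, and we are done.

Otherwise $\varphi(b_i,b_j)$ has the same truth value for all $i\neq j$. Let $Y=\{a_i,b_i\mid 0<i<1\}$. On $Y$, the formula $\chi(x):=\varphi(x,b_1)\wedge\neg\varphi(x,b_0)$ holds for the $a_i$ and fails for the $b_i$. Define
\[
\rho(x,y):=\bigl(\chi(x)\wedge\neg\chi(y)\wedge\varphi(x,y)\bigr)\vee\bigl(\neg\chi(x)\wedge\chi(y)\wedge\neg\varphi(y,x)\bigr).
\]
Its edges on $Y$ go from $a_i$ to $b_j$ for $i<j$, and from $b_j$ to $a_i$ for $j\leq i$. This graph is acyclic and has an infinite walk.
\end{proof}

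\subsection{The case of stable domains}
Write $A\perp_C B$ for forking independence. We use its standard properties in stable theories~\cite{TZ12}: invariance, symmetry, extension, finite character, and transitivity in the form
\[
A\perp_C BB'\iff A\perp_C B\ \text{ and }\ A\perp_{CB}B'.
\]
An element that is algebraic over $C$ is independent from everything over $C$, and $a\perp_C a$ holds only for such elements.

\begin{thm}[Baldwin and Shelah~\cite{BS85}]\label{thm:bs}
If a theory is stable but not monadically stable, there are a set $C$, finite tuples $\bar a,\bar b$ and an element $c$ such that $\bar a\perp_C\bar b$, $\bar a\not\perp_C\bar bc$ and $\bar ac\not\perp_C\bar b$.
\end{thm}

In this form, the statement is the failure of the ``f.s.\ dichotomy'' of~\cite[Theorem 1.1]{BL21}. Indeed, such a theory is not monadically NIP, and over a model of a stable theory non-forking is finite satisfiability.

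\begin{prop}\label{prop:stable}
If $\D$ is stable but not monadically stable, there is a long acyclic graph.
\end{prop}

\begin{proof}
We shrink the configuration of Theorem~\ref{thm:bs} to three elements, glue copies of it into a path, and show that a walk along this path cannot turn back.

\emph{Three elements.} By transitivity, the configuration can be written as
\begin{equation}\label{eq:conf}
\bar a\perp_C\bar b,\qquad c\not\perp_{C\bar b}\bar a,\qquad c\not\perp_{C\bar a}\bar b .
\end{equation}
Choose it with $|\bar a|+|\bar b|$ minimal, over all sets $C$. Neither tuple is empty. Suppose that $\bar a=\bar a'\bar a''$ with both parts nonempty. If $c\not\perp_{C\bar b\bar a'}\bar a''$, then $(C\bar a',\bar a'',\bar b,c)$ is a smaller configuration. Otherwise $(C,\bar a',\bar b,c)$ is one. Indeed, $c\perp_{C\bar b}\bar a'$ would give $c\perp_{C\bar b}\bar a$, while $c\perp_{C\bar a'}\bar b$ would give $c\perp_{C\bar a'}\bar b\bar a''$ and hence $c\perp_{C\bar a}\bar b$. So $\bar a$ is a single element $a$, and likewise $\bar b$ is a single element $b$.

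By~\eqref{eq:conf}, each of $a,b,c$ depends over $C$ on the pair formed by the other two. Also, neither $b$ nor $c$ is algebraic over $Ca$, and neither $a$ nor $c$ is algebraic over $Cb$.

\emph{The path.} Put $z_0=a$. By extension, choose $z_{2i+1},z_{2i+2}$ successively such that
\[
z_{2i+1}z_{2i+2}\perp_{Cz_{2i}}z_0\dots z_{2i},
\]
and such that $(z_{2i},z_{2i+1},z_{2i+2})$ has the type over $C$ of $(a,c,b)$ for even $i$, and of $(b,c,a)$ for odd $i$. The non-algebraicity just noted makes all $z_j$ distinct. Let $Y=\{z_j\mid j\in\N\}$. We claim that
\begin{equation}\label{eq:cut}
z_0\dots z_{2i}\perp_C z_{2i+2}\dots z_{2j}\qquad\text{for all }j>i.
\end{equation}
For $j=i+1$, combine $z_{2i+2}\perp_C z_{2i}$ with $z_{2i+2}\perp_{Cz_{2i}}z_0\dots z_{2i}$. To pass from $j$ to $j+1$, note that $z_{2j+1}z_{2j+2}$ is independent from $z_0\dots z_{2i}$ over $Cz_{2i+2}\dots z_{2j}$, and apply transitivity.

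\emph{A formula for the triples.} For $e\in\{a,b,c\}$, choose a formula $\psi_e(x;y,z)$ over $C$ such that $\psi_e(e;y,z)$ forks over $C$ and is satisfied by the other two elements in both orders. This is possible because a disjunction of two forking formulas forks. Choose also a formula $\chi_e(x)$ over $C$ that holds for $e$ and fails for those of $a,b,c$ that have a different type over $C$. Put
\begin{align*}
\delta(x;y,z)&:=\textstyle\bigvee_e\bigl(\chi_e(x)\wedge\psi_e(x;y,z)\bigr),\\
\theta(x,y,z)&:=\delta(x;y,z)\wedge\delta(y;x,z)\wedge\delta(z;x,y).
\end{align*}
Then $\theta(z_{2i},z_{2i+1},z_{2i+2})$ holds for all $i$. An element of $Y$ that satisfies $\chi_e$ has the type of $e$ over $C$. So, by invariance, in any triple from $Y$ that satisfies $\theta$, each entry depends over $C$ on the other two.

Let $m$ be odd. If such a triple avoids $z_m$, its indices are all below $m$ or all above $m$. Otherwise one entry would be alone on its side, and independent from the other two by~\eqref{eq:cut}.

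Call $u_0,\dots,u_{2\ell}$ a \emph{chain} if its entries are distinct and $\theta(u_{2j},u_{2j+1},u_{2j+2})$ holds for all $j<\ell$. Since consecutive triples overlap, we obtain:
\begin{equation}\label{eq:chain}
\text{a chain in $Y$ containing $z_s$ and $z_t$ contains $z_m$ for every odd $m$ with $s\leq m\leq t$.}
\end{equation}

\emph{The graph.} For $9$-tuples, let $\rho(\bar x,\bar y)$ say that $\bar x$ and $\bar y$ are chains and that $(x_2,\dots,x_8)=(y_0,\dots,y_6)$. The tuples $(z_{2i},\dots,z_{2i+8})$ form an infinite walk.

A walk over $Y$ that repeats a tuple yields a periodic sequence $(u_j)_{j\in\mathbb Z}$ in which every window $u_{2j},\dots,u_{2j+8}$ is a chain. Let $z_s$ have the least index among the entries at even positions, and shift the sequence so that $u_4=z_s$. Let $m$ be the odd number in $\{s+1,s+2\}$. The entries $u_0,u_2,u_4$ are distinct, so one of them has index at least $s+2$. By~\eqref{eq:chain}, the chain $u_0,\dots,u_4$ contains $z_m$. For the same reason, so does $u_4,\dots,u_8$. As $z_m\neq u_4$, it occurs twice in the chain $u_0,\dots,u_8$, a contradiction.
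\end{proof}

\section{Decidable Domains}

\subsection{The case of equality}
With equality alone, Eve needs just one value besides those held by the specification.

\begin{thm}\label{thm:eq}
Over $(D,=)$, realisability of \dra{} specifications is \exptime-complete. Every realisable \dra{} with $r$ registers is realised by a transducer with $r+1$ registers. For every $r\geq1$, this bound is optimal.
\end{thm}

\begin{proof}
Abstract a position $(q,\tau,S)$ of $G(A)$ by $q$, the equalities between registers, and the number $s=\min(|S|,r+1)$. A value played is of one of three kinds:
\begin{itemize}
\item the content of a register, which leaves $s$ unchanged;
\item a value in $S\setminus\im\tau$, which exists exactly when $s>|\im\tau|$ and leaves $s$ unchanged;
\item for Adam only, a value outside $S$, which changes $s$ to $\min(s+1,r+1)$.
\end{itemize}
So having the same abstraction is a bisimulation. The quotient is a parity game of exponential size with the priorities of $A$, and it can be built and solved in exponential time.

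If Eve wins this game, she wins $G_{r+1}(A)$. Indeed, whenever $|S|=r+2$ she can drop a value outside $\im\tau$ without changing the abstraction. Both upper bounds now follow from Lemma~\ref{lem:games}. Hardness holds already with input-driven outputs~\cite[Theorem 3.7]{EFR21}.

For optimality, consider the following \dra. In round $i\leq r$, it enters an accepting sink if the input $d_i$ equals a register, and otherwise stores $d_i$ in register $i$. In round $r+1$, it reads a label $i\in\{0,\dots,r\}$. It accepts if $i\geq1$ and the output equals register $i$, or if $i=0$ and the output differs from all registers.

A transducer realises this by keeping $d_0,\dots,d_r$. Now take these values distinct. After $r$ rounds, a transducer with at most $r$ registers lacks some $d_i$. Give it the label $i$ together with a value that it holds. Its output lies in $\{d_0,\dots,d_r\}\setminus\{d_i\}$, and is rejected.
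\end{proof}

\subsection{The case of monadically stable domains}
In a hierarchy, Adam may reveal more and more about more and more classes, so counting values is no longer enough. Eve will instead maintain a \emph{virtual} play, in which nothing is forgotten, and imitate it in the \emph{real} play. We isolate this task as a game in which pebbles stand for the registers of the specification.

Fix a structure $\U$ with universe $U$, and numbers $k,m\geq1$. A configuration $(\alpha,S;\beta,M)$ of the \emph{compression game} has a virtual half $(\alpha,S)$ and a real half $(\beta,M)$. Here $S,M\subseteq U$ are finite, and $\alpha,\beta$ are partial maps from a set of $k$ pebbles to $U$, with the same domain. The configuration is \emph{legal} if
\[
\im\alpha\subseteq S,\qquad \im\beta\subseteq M,\qquad |M|\leq m,\qquad \beta=g\circ\alpha\ \text{ for some }g\in\Aut(\U).
\]
In each round, Spoiler makes one of three moves and Duplicator replies.
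\begin{itemize}
\item \emph{Lift.} Spoiler removes a pebble from both halves.
\item \emph{Input.} Spoiler picks a free pebble $i$ and any value $\beta(i)\in U$, which is added to $M$. Duplicator picks any $\alpha(i)\in U$, which is added to $S$.
\item \emph{Output.} Spoiler picks a free pebble $i$ and a value $\alpha(i)\in S$. Duplicator picks $\beta(i)\in M$.
\end{itemize}
Duplicator then replaces $M$ by a subset, and the result must be legal. A legal configuration is \emph{winning} if she can continue forever. Applying an automorphism to either half preserves this property.

\begin{lem}\label{lem:compress}
For every nested structure $\U$, there is an elementary function $k\mapsto m(k)$ such that the empty configuration is winning with $k$ pebbles and bound $m(k)$.
\end{lem}

\begin{proof}
We use induction on $\U$. For one element, take $m=1$. For a disjoint union, Duplicator plays separately in the two parts, and the bounds add up.

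Let $\U=\N\times\V$. Let $m$ be the bound for $\V$, and $W$ the set of winning configurations over $\V$ for this bound. A \emph{shape} is an orbit of subsets of $V$ of size at most $m$. Let $t$ be the number of shapes. A shape \emph{serves} a finite set $S'\subseteq V$ if $(\varnothing,S';\varnothing,Z)\in W$ for some, equivalently every, set $Z$ of that shape. Define
\[
L_t=k,\qquad L_j=k+tL_{j+1}\quad(0\leq j<t).
\]
Write $\alpha_v,S_v$ for the part of the virtual half in copy $v$, and $\beta_u$ for the part of $\beta$ in copy $u$. The idea is that a copy can be forgotten once many stored copies are able to replace it. Duplicator maintains two kinds of records.
\begin{itemize}
\item A \emph{link} is a triple $(v,u,Z)$ with $(\alpha_v,S_v;\beta_u,Z)\in W$. Different links have different virtual copies $v$ and different real copies $u$. Every placed pebble lies in the two copies of some link. A link without pebbles is \emph{idle}, and its shape is that of $Z$.
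\item Some shapes are \emph{stocked}. Each of them has a \emph{stock}, which is a family of pairs $(u,Z)$ with $Z$ of that shape and with pairwise different $u$. A stock never changes once created. Its copies may also occur in links and in other stocks.
\end{itemize}
The set $M$ is the union of the sets $\{u\}\times Z$ over all links and all members of stocks. With $j$ the number of stocked shapes, the following invariants hold between rounds:
\begin{enumerate}
\item There are at most $L_j$ links.
\item Every stock has more than $L_j$ and at most $L_0$ members.
\item For every unlinked virtual copy $v$, the set $S_v$ is empty or served by a stocked shape.
\end{enumerate}
Initially there are no records.

\emph{Replying.} Duplicator first makes sure that Spoiler's move takes place in a link. This is automatic for a lift. For an input in an unlinked real copy $u$, she picks an unlinked $v$ with $S_v=\varnothing$ and creates the link $(v,u,\varnothing)$. For an output in an unlinked virtual copy $v$, the set $S_v$ is nonempty, so a stocked shape serves it. By (1) and (2), its stock has a member $(u,Z)$ with $u$ unlinked, and she creates the link $(v,u,Z)$.

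She then replies inside the link so as to stay in $W$, and updates the set $Z$ of the link. This adds nothing to $M$, except possibly the value just input.

\emph{Cleaning up.} She deletes all idle links of stocked shapes, which preserves (3). Suppose that more than $L_j$ links remain. At most $k$ of them carry pebbles, so some are idle, and hence $j<t$. More than $tL_{j+1}$ links are then idle, so $L_{j+1}+1$ of them share an unstocked shape. She makes their pairs $(u,Z)$ the stock of this shape. Since $L_{j+1}<L_j$, invariant (2) holds with $j+1$ in place of $j$. She repeats the clean-up until (1) holds, which takes at most $t$ repetitions.

\emph{Legality.} The links match finitely many virtual copies bijectively with real copies. Within each link, an automorphism of $\V$ maps $\alpha_v$ to $\beta_u$. These maps extend to an automorphism of $\N\times\V$. The sets of the links cover $\im\beta$, and $|M|\leq m(t+1)L_0$. This is the bound for $\U$. It is elementary, since $t\leq2^{O(m^2)}$ and $L_0\leq k(t+1)^t$.
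\end{proof}

\begin{thm}\label{thm:dec}
Let $\D$ be oligomorphic and monadically stable. There is an elementary function $f$ such that, for every \dra{} $A$ with $r$ registers, the following are equivalent:
\begin{enumerate}
\item $L(A)$ is realised by a register transducer.
\item Eve wins $G(A)$.
\item $L(A)$ is realised by a transducer with $f(r)$ registers.
\end{enumerate}
Moreover, $\real(\D)$ is decidable in elementary time.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:lachlan}, we may assume that $\D$ is a reduct of a nested structure $\U$, so that $\Aut(\U)\leq\Aut(\D)$. Let $m=f(r)$ be the bound of Lemma~\ref{lem:compress} for $k=r+1$ pebbles. By Lemma~\ref{lem:games}, it suffices to show that if Eve wins $G(A)$, she wins $G_m(A)$.

Alongside the real play of $G_m(A)$, she maintains a virtual play of $G(A)$ that follows her winning strategy, and a winning configuration $(\alpha,S;\beta,M)$ over $\U$. They are related as follows.
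\begin{itemize}
\item Both plays are in the same state of $A$.
\item For some map $\pi$ from the registers onto the placed pebbles, the virtual valuation is $\alpha\circ\pi$ and the real one is $\beta\circ\pi$. In particular, some pebble is free.
\item The virtual set of available values is $S$, and the real one contains $M$.
\end{itemize}
To start, she lets Spoiler input $d_0$ in the empty configuration. Duplicator's reply lies in the orbit of $d_0$, so after applying an automorphism to the virtual half, it is $d_0$. She maps all registers to this pebble. Here and after each later move, she lifts the pebbles outside the image of $\pi$.

When Adam plays $(\sigma,d)$ in the real play, she lets Spoiler input $d$, and obtains a reply $d'$. She lets Adam play $(\sigma,d')$ in the virtual play. By legality, the same tests hold in both plays, so $A$ takes the same transition. She updates $\pi$ according to its assignment.

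When her strategy plays $(\sigma,d')$ in the virtual play, we have $d'\in S$. In the real play she retains the set $M$, which contains the real register values and has size at most $m$. She lets Spoiler output $d'$, obtains a reply $d\in M$, and plays $(\sigma,d)$. Again $A$ takes the same transition, and she updates $\pi$.

The two plays visit the same states, so she wins the real one.

Realisability is thus equivalent to Eve winning $G_m(A)/\Aut(\U)$. This game has $2^{O((m+r)^2)}$ positions for each state of $A$, and can be built and solved in elementary time.
\end{proof}

When the answer is positive, a transducer can be found by enumeration. Indeed, the correctness of a given transducer can be read off the finite graph of orbits of its product with $A$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\D$ is monadically stable, Theorem~\ref{thm:dec} gives (1) and (2) with elementary bounds. Otherwise, Proposition~\ref{prop:unstable} or~\ref{prop:stable} gives a long acyclic graph, and Lemma~\ref{lem:acyclic} gives an infinite ruler. By Theorem~\ref{thm:undec}, both (1) and (2) then fail, already for weak \dra{} with a fixed number of registers.
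\end{proof}

\section{Lower Bounds for Nested Data}

The bound of Lemma~\ref{lem:compress} is a tower whose height grows with the nesting depth. We show that some such growth is necessary, using finite rulers. Put $\exp_0(n)=n$ and $\exp_{h+1}(n)=2^{\exp_h(n)}$.

Let $\D_h$ have universe $\N^{h+2}\times\{0,1\}^{h+1}$, with $d_0$ the all-zero tuple. For $0\leq\ell\leq h$, the unary relation $P_\ell$ says that bit $\ell$ is $1$, and $x\sim_\ell y$ says that $x$ and $y$ agree on their first $h+1-\ell$ integer components. This is a reduct of the nested structure obtained from $2^{h+1}$ named points by taking copies $h+2$ times. So $\D_h$ is oligomorphic and monadically stable.

\begin{lem}\label{lem:long}
Fix $h$. Given $n\geq2$ in unary, one can compute in polynomial time a quantifier-free formula that has a ruler of length $\exp_h(n)$ in $\D_h$.
\end{lem}

\begin{proof}
Put $N_\ell=\exp_\ell(n)$. A \emph{level-$0$ code} of $i<N_0$ is a set of $n$ elements of one $\sim_0$-class, exactly $i$ of which satisfy $P_0$. A \emph{level-$(\ell+1)$ code} of $i<N_{\ell+1}$ is the union of one level-$\ell$ code of each $j<N_\ell$. These codes lie in different $\sim_\ell$-classes of one $\sim_{\ell+1}$-class, and throughout the code of $j$, the truth value of $P_{\ell+1}$ is the $j$th binary digit of $i$.

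Let $X$ be the union of one level-$h$ code of each $i<N_h$, in different $\sim_h$-classes. The code of $0$ has an element whose bits are all zero, so we can arrange that $d_0\in X$. For $x\in X$, let $v_\ell(x)$ be the number coded by the $\sim_\ell$-class of $x$ in $X$.

Consider nondeterministic programs with variables ranging over $X$. They can guess a value, copy a variable, and check a quantifier-free condition, blocking if it fails. We build programs $\op{Min}_\ell(x)$, $\op{Max}_\ell(x)$ and $\op{Succ}_\ell(x,y)$ that leave their arguments unchanged and have no infinite execution. They can reach their exit exactly when, respectively,
\[
v_\ell(x)=0,\qquad v_\ell(x)=N_\ell-1,\qquad v_\ell(y)=v_\ell(x)+1 .
\]
At level $0$, the equality $v_0(x)=i$ is certified by guessing $n$ distinct elements $\sim_0$-equivalent to $x$, of which exactly the first $i$ satisfy $P_0$. This gives the three programs, in size polynomial in $n$.

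At level $\ell+1$, a program can read the digits of $v_{\ell+1}(x)$ in order. It guesses $x'\sim_{\ell+1}x$ and calls $\op{Min}_\ell(x')$. The current digit is $P_{\ell+1}(x')$. To advance, it guesses $x''\sim_{\ell+1}x$, calls $\op{Succ}_\ell(x',x'')$, and sets $x':=x''$. To finish, it calls $\op{Max}_\ell(x')$. There is no infinite execution, because $v_\ell(x')$ increases. Each of the three properties is recognised by a fixed finite automaton that reads the digits of $x$, or of $x$ and $y$ in parallel. So the size grows by a constant factor per level.

The main program guesses $x$, and then repeats the following: guess $y$, call $\op{Succ}_h(x,y)$, and set $x:=y$. It has no infinite execution over $X$, but it has one with at least $N_h$ steps.

Encode a configuration by the values of the variables, together with one pair of entries for each control point. The two entries of a pair differ exactly when its control point is the current one. The one-step relation is then a quantifier-free formula $\rho$ of polynomial size. Fix an encoding over $X$ of an initial configuration. No walk over $X$ from it is infinite, and $X$ is finite, so there is a longest such walk. By maximality, its last $N_h+1$ tuples, in reverse order, form a ruler.
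\end{proof}

\begin{thm}\label{thm:lower}
Let $e\geq2$ and $h=e+3$. Then $\real(\D_h)$ is $e$-\exptime-hard, even for weak \dra. Moreover, over $\D_h$, the function $f$ of Theorem~\ref{thm:main} cannot be bounded by $\exp_{e-2}(r^{O(1)})$.
\end{thm}

\begin{proof}
Let $L$ be in $e$-\textsc{ExpTime}. Two-counter machines simulate Turing machines with a doubly exponential slowdown~\cite{Min67}. So from a word $w$ we can compute, in polynomial time, a unary number $n$ and a two-counter machine $\cM$ that halts within $\exp_h(n)$ steps if $w\in L$, and never halts otherwise.

Precede $\cN_\cM$ by the following program, whose states are outside $F$. It uses counters $y_0,\dots,y_h$ and $z$, where $y_h=b$. It increments $y_0$ exactly $n$ times. Then, for $\ell=0,\dots,h-1$, it increments $y_{\ell+1}$, runs
\[
\Bigl(\op{dec}(y_\ell);\ \bigl(\op{dec}(y_{\ell+1});\op{inc}(z);\op{inc}(z)\bigr)^*;\ \bigl(\op{dec}(z);\op{inc}(y_{\ell+1})\bigr)^*\Bigr)^*,
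\]
and resets $z$. Each outer iteration at most doubles $y_{\ell+1}+z$, and doubles it exactly if all inner loops are run to the end. So no counter exceeds $\exp_h(n)$, and $b$ can reach this value.

By Lemma~\ref{lem:budget}, the combined machine has a successful run if and only if $w\in L$, and its counters never exceed $\exp_h(n)$. Lemma~\ref{lem:encode}, applied with the formula of Lemma~\ref{lem:long}, completes the reduction.

Finally, suppose that $f(r)\leq\exp_{e-2}(r^{O(1)})$. By Lemma~\ref{lem:games}, solving the quotient of $G_{f(r)+r}(A)$ would decide $\real(\D_h)$ in $(e-1)$-\textsc{ExpTime}. This contradicts the time hierarchy theorem.
\end{proof}

\section*{Conclusion}

Without input-driven outputs, a transducer must decide for itself which values to keep. Among oligomorphic domains, monadic stability is exactly the condition under which a number of registers depending only on that of the specification suffices, and under which synthesis is decidable.

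Beyond oligomorphic domains, rulers still give undecidability, but we have no classification. For quantifier-free tests over an arbitrary domain, we conjecture that synthesis is decidable exactly when the domain embeds into a reduct of a nested structure. A new difficulty there is that the transducer may be unable to observe the hierarchy. It also remains to classify the domains for safety specifications, since our reduction uses the obligation to enter $F$.

\begin{thebibliography}{LLPP26}

\bibitem[BL69]{BL69} J.~R. B\"uchi and L.~H. Landweber. Solving sequential conditions by finite-state strategies. \emph{Trans. Amer. Math. Soc.} 138, 1969.

\bibitem[BL21]{BL21} S.~Braunfeld and M.~C. Laskowski. Characterizations of monadic NIP. \emph{Trans. Amer. Math. Soc. Ser. B} 8, 2021. Corrected version: arXiv:2104.12989.

\bibitem[Bod24]{Bod24} B.~Bodor. Classification of $\omega$-categorical monadically stable structures. \emph{J. Symb. Log.} 89, 2024. Numbering as in arXiv:2011.08793.

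\bibitem[BS85]{BS85} J.~T. Baldwin and S.~Shelah. Second-order quantifiers and the complexity of theories. \emph{Notre Dame J. Formal Logic} 26, 1985.

\bibitem[EFK21]{EFK21} L.~Exibard, E.~Filiot and A.~Khalimov. Church synthesis on register automata over linearly ordered data domains. \emph{STACS}, 2021. Long versions: arXiv:2004.12141.

\bibitem[EFK22]{EFK22} L.~Exibard, E.~Filiot and A.~Khalimov. A generic solution to register-bounded synthesis with an application to discrete orders. \emph{ICALP}, 2022.

\bibitem[EFR21]{EFR21} L.~Exibard, E.~Filiot and P.-A. Reynier. Synthesis of data word transducers. \emph{Log. Methods Comput. Sci.} 17(1), 2021.

\bibitem[Exi21]{Exi21} L.~Exibard. \emph{Automatic Synthesis of Systems with Data}. PhD thesis, Aix-Marseille Universit\'e and Universit\'e libre de Bruxelles, 2021.

\bibitem[KF94]{KF94} M.~Kaminski and N.~Francez. Finite-memory automata. \emph{Theoret. Comput. Sci.} 134, 1994.

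\bibitem[K{\L}19]{KL19} B.~Klin and M.~{\L}e{\l}yk. Scalar and vectorial $\mu$-calculus with atoms. \emph{Log. Methods Comput. Sci.} 15(4), 2019.

\bibitem[KMB18]{KMB18} A.~Khalimov, B.~Maderbacher and R.~Bloem. Bounded synthesis of register transducers. \emph{ATVA}, 2018.

\bibitem[Lac92]{Lac92} A.~H. Lachlan. $\aleph_0$-categorical tree-decomposable structures. \emph{J. Symb. Log.} 57, 1992.

\bibitem[Las16]{Las16} S.~Lasota. Decidability border for Petri nets with data: WQO dichotomy conjecture. \emph{Petri Nets}, 2016.

\bibitem[LLPP26]{LLPP26} S.~Lasota, M.~Lehaut, J.~Parreaux and R.~Pi\'orkowski. One-clock synthesis problems. arXiv:2601.04902, 2026.

\bibitem[May03]{May03} R.~Mayr. Undecidable problems in unreliable computations. \emph{Theoret. Comput. Sci.} 297, 2003.

\bibitem[Min67]{Min67} M.~Minsky. \emph{Computation: Finite and Infinite Machines}. Prentice-Hall, 1967.

\bibitem[OPS25]{OPS} P.~Ossona de Mendez, M.~Pilipczuk and S.~Siebertz. Transducing paths in graph classes with unbounded shrubdepth. \emph{European J. Combin.} 123, 2025.

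\bibitem[Sch10]{Sch10} Ph.~Schnoebelen. Revisiting Ackermann-hardness for lossy counter machines and reset Petri nets. \emph{MFCS}, 2010.

\bibitem[Sim21]{Sim21} P.~Simon. A note on stability and NIP in one variable. arXiv:2103.15799, 2021.

\bibitem[Sto74]{Sto74} L.~J. Stockmeyer. \emph{The Complexity of Decision Problems in Automata Theory and Logic}. PhD thesis, MIT, 1974.

\bibitem[TZ12]{TZ12} K.~Tent and M.~Ziegler. \emph{A Course in Model Theory}. Cambridge University Press, 2012.

\end{thebibliography}

\end{document}
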